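\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newenvironment{definition}
{\par\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\par\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\par\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}
{\par\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\par\noindent{\bf Proof\/}.}{{ $\square$}\smallskip\par}

\title{The exponential function on varieties\\ as a tensor product
\footnote{Math. Subject Class. 14A99, 14G10}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gusein-Zade, Luengo and Melle-Hern\'andez showed that a series
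$1+a_1t+a_2t^2+\ldots$ whose coefficients are classes of complex varieties
can be raised to the power of a variety. We give a simpler proof. The
coefficients of the power are realized as sets of tensors, so that the laws
of exponents become the distributivity and the associativity of the tensor
product. We recover the same operation over the Grothendieck semiring of
varieties and extend it to the Grothendieck ring and to its localization
by the class of the affine line.
\end{abstract}

Denote by $S_0$ the Grothendieck semiring of complex quasi-projective
varieties. It consists of the classes $[X]$ of such varieties (possibly
reducible or empty), subject to $[X]=[Y]+[X\setminus Y]$ for $Y$ closed in
$X$, with the product $[X][X']=[X\times X']$. Its group completion is the
Grothendieck ring $K_0$. We put $\LL=[\C]$ and write
$$
\zeta_X(t)=1+[X]\,t+[S^2X]\,t^2+[S^3X]\,t^3+\ldots
$$
for Kapranov's generating series of the symmetric powers of $X$ (\cite{K}).

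In \cite{GLM}, Gusein-Zade, Luengo and Melle-Hern\'andez constructed powers
of series over $S_0$, $K_0$ and $K_0[\LL^{-1}]$ for which
$\zeta_X(t)=(1+t+t^2+\ldots)^{[X]}$. Over a ring there is a short formal
construction (\cite[Proposition 1]{GLM2}), but it needs subtraction and
does not give the main result, the one over $S_0$. There the known proof
defines each coefficient as a sum, over partitions, of quotient varieties.
It then reads their points as labelled configurations and matches the
configurations on the two sides of each law. These matchings mix the
partitions, and they give equalities of classes only once they are seen to
be piecewise algebraic. The later descriptions of the coefficients in
\cite{GLM2}, \cite{BM} and the proof in \cite{GLM4} rest on the same
configuration spaces.

Our idea is to place the exponent $M$ in a vector space so that its points
behave like a basis, and to record the configuration with labels $a_x$ at
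points $x\in M$ as the tensor $\sum x\otimes a_x$. The two sides of each
law are then \emph{the same subset of the same vector space}, and no
matching has to be constructed or shown to be algebraic.

We shall use two standard facts.
\begin{enumerate}
\item[(a)] A constructible set has a class in $S_0$. Two such sets have the
same class if and only if they are piecewise isomorphic, i.e., have finite
partitions into pairwise isomorphic locally closed subsets. (This restates
the definition of $S_0$, since two partitions have a common refinement.)
\item[(b)] The image of a constructible set $Z$ under a morphism $f$ is
constructible (Chevalley). If $f$ is injective on $Z$, then $Z\to f(Z)$ is
a piecewise isomorphism. (In characteristic zero an injective morphism of
an irreducible variety is birational onto the closure of its image; now
use induction on the dimension.)
\end{enumerate}

\begin{definition}
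A \emph{power structure} over a (semi)ring $\R$ assigns to each
$A(t)\in1+t\R[[t]]$ and each $m\in\R$ a series $A(t)^m\in1+t\R[[t]]$, also
written $A^m(t)$, so that
\begin{enumerate}
\item $A(t)^0=1$;
\item $A(t)^1=A(t)$;
\item $(A(t)B(t))^m=A(t)^m\,B(t)^m$;
\item $A(t)^{m+m'}=A(t)^m\,A(t)^{m'}$;
\item $A(t)^{mm'}=(A(t)^{m'})^m$;
\item $(1+t)^m\equiv1+mt \pmod{t^2}$;
\item $(A(t^k))^m=A^m(t^k)$ for $k\ge1$;
\item $A(t)^m\bmod t^{n+1}$ depends only on $m$ and on $A(t)\bmod t^{n+1}$.
\end{enumerate}
\end{definition}

\begin{remark}
Only properties 1--5 are required in \cite{GLM}; the others are taken from
\cite{GLM2}. Thus Theorems \ref{t1}--\ref{t3} below contain the theorems of
\cite{GLM} with the same numbers.
\end{remark}

\begin{theorem}\label{t1}
The semiring $S_0$ has a power structure with
$(1+t+t^2+\ldots)^{[X]}=\zeta_X(t)$ for every variety $X$.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and work modulo $t^{n+1}$. All vector spaces are complex and
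finite-dimensional.

A \emph{weighted set} in a vector space $V$ is a disjoint union
$A=A_0\sqcup\ldots\sqcup A_n$ of constructible subsets of $V$ with
$A_0=\{0\}$. A point $a\in A_i$ has weight $|a|=i$, and $A$ represents the
series $\sum[A_i]t^i$. If $A\subset V$ and $B\subset W$ represent two
series, their product is represented by
$$
A\cdot B=\{(a,b)\in A\times B:\ |a|+|b|\le n\}\subset V\oplus W,
\qquad |(a,b)|=|a|+|b|.
$$
A constructible subset $M$ of a vector space $U$ is \emph{regular} if any
$2n$ or fewer distinct points of it are linearly independent.

Every series has a weighted representative and every exponent a regular
one. Indeed, replace each variety by a disjoint union of affine strata of
it, embedded in some $\C^d$. Put the $i$th coefficient into
$\{i\}\times\C^d\subset\C^{1+d}$. Embed the exponent anew by means of all
monomials of degree less than $2n$. The image is regular: given at most
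$2n$ points of $\C^d$, a product of fewer than $2n$ affine functions
vanishes at all of them except a chosen one.

\begin{definition}
For a regular set $M\subset U$ and a weighted set $A\subset V$,
\begin{equation}\label{def}
A^M=\Big\{\sum_{x\in M}x\otimes a_x\ :\ a_x\in A,\
\sum_{x\in M}|a_x|\le n\Big\}\ \subset\ U\otimes V .
\end{equation}
\end{definition}

Such a sum has at most $n$ non-zero terms. The difference of two sums
involves at most $2n$ points of $M$, so by regularity \emph{the tensor
determines all the $a_x$}. Give it the weight $\sum|a_x|$. The part
$(A^M)_k$ of weight $k$ is constructible by (b): it is the union, over
$r\le k$, of the images under $\sum x_j\otimes a_j$ of the constructible
sets of $r$-tuples of pairs $(x_j,a_j)\in M\times A$ with distinct $x_j$
and $\sum|a_j|=k$. Hence $A^M$ is a weighted set. We let $A(t)^{[M]}$ be
the series which it represents.

\underline{Independence of the choices.} Let $M'\subset U'$ and
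$A'\subset V'$ be other representatives. By (a) there are piecewise
isomorphisms $M\to M'$ and $A\to A'$, the second preserving weights. Their
graphs are a regular set $\Gamma\subset U\oplus U'$ and a weighted set
$G\subset V\oplus V'$. The projections of $(U\oplus U')\otimes(V\oplus V')$
to $U\otimes V$ and to $U'\otimes V'$ map $(G^\Gamma)_k$ bijectively onto
$(A^M)_k$ and onto $((A')^{M'})_k$, since a tensor determines its $a_x$. By
(b) these sets have the same class. Representatives chosen for $n+1$ also
serve for $n$, after the points of weight $n+1$ are dropped. So the results
for different $n$ agree and define a power series, and property 8 holds.

\underline{Proof of 1--5.} Let $M\subset U$ and $N\subset U'$ be regular.
They do not contain $0$, so their union $M\sqcup N$ in $U\oplus U'$ is a
regular set of class $[M]+[N]$. Any $2n$ or fewer distinct pairs
$(x,y)\in M\times N$ lie in a product of two linearly independent sets, so
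their tensors $x\otimes y$ are linearly independent, and in particular
distinct. Hence $MN=\{x\otimes y\}\subset U\otimes U'$ is a regular set of
class $[M][N]$. Now (\ref{def}) gives the equalities of weighted sets
$$
\begin{array}{rclcl}
A^{\emptyset}&=&\{0\}&\text{in}&0\otimes V=0,\\[2pt]
A^{\{1\}}&=&A&\text{in}&\C\otimes V=V,\\[2pt]
(A\cdot B)^M&=&A^M\cdot B^M&\text{in}&
U\otimes(V\oplus W)=(U\otimes V)\oplus(U\otimes W),\\[2pt]
A^{M\sqcup N}&=&A^M\cdot A^N&\text{in}&
(U\oplus U')\otimes V=(U\otimes V)\oplus(U'\otimes V),\\[2pt]
A^{MN}&=&(A^N)^M&\text{in}&
(U\otimes U')\otimes V=U\otimes(U'\otimes V).
\end{array}
$$
For instance, the last one says that
$\sum_{x,y}(x\otimes y)\otimes a_{xy}=\sum_xx\otimes\sum_yy\otimes a_{xy}$,
the weight being $\sum|a_{xy}|$ on either side. These are properties 1--5.

\underline{Proof of 6 and 7.} For $A=\{0,1\}\subset\C$ with $|1|=1$ one has
$(A^M)_1=M$. Multiplying the weights in $A$ by $k$ and dropping the points
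of weight greater than $n$ has the same effect on $A^M$.

\underline{The zeta function.} Represent $1+t+t^2+\ldots$ by
$A_i=\{i\}\subset\C$. Let $M$ be the regular affine variety obtained from
$X$ above; it comes with a bijective morphism $M\to X$. The induced
morphism $S^kM\to S^kX$ is bijective, and the morphism
$\{x_1,\ldots,x_k\}\mapsto x_1+\ldots+x_k$ maps $S^kM$ bijectively onto
$(A^M)_k\subset U$. By (b), $[(A^M)_k]=[S^kX]$.
\end{proof}

\begin{example}
For $X\subset\C$ the embedding is $x\mapsto(1,x,\ldots,x^{2n-1})$, and a
labelled configuration is recorded by its moments $\sum_x x^ja_x$,
$0\le j<2n$. For the series $1+t+t^2+\ldots$ these are Newton's power sums.
\end{example}

By Theorem \ref{t1}, $\zeta_X(t)$ depends only on $m=[X]$; we denote it by
$\zeta_m(t)$. The maps $S_0\to K_0\to K_0[\LL^{-1}]$ are not injective
(\cite{B}), so ``extends'' below means that they commute with taking powers.

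\begin{theorem}\label{t2}
The power structure of Theorem \ref{t1} extends to $K_0$.
\end{theorem}

\begin{proof}
By property 4, $m\mapsto\zeta_m(t)=1+mt+\ldots$ turns sums into products.
It therefore extends to $K_0$ by $\zeta_{m-m'}=\zeta_m/\zeta_{m'}$. Over
$\R=S_0$ or $K_0$, for $b=\sum_{i\ge1}b_it^i$, put
$$
\Exp b=\prod_{i\ge1}\zeta_{b_i}(t^i).
$$
The map $\Exp$ turns sums into products and commutes with $t\mapsto t^k$.
It is triangular: the coefficient of $t^i$ in $\Exp b$ is $b_i$ plus a
function of $b_1,\ldots,b_{i-1}$ (zero for $i=1$). So, when $\R$ is a ring,
it is a bijection $t\R[[t]]\to1+t\R[[t]]$, and one may define powers by
\begin{equation}\label{exp}
(\Exp b)^m=\Exp(mb).
\end{equation}
Properties 1--5 hold because $t\R[[t]]$ is an $\R$-module, 7 because $\Exp$
commutes with $t\mapsto t^k$, and 6 and 8 by triangularity.

The powers over $S_0$ satisfy (\ref{exp}) too, by properties 3, 5, 7 and 8.
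Given $A(t)\in1+tS_0[[t]]$, there are $b,c\in tS_0[[t]]$ with
$$
A(t)\cdot\Exp b=\Exp c .
$$
Indeed, in degree $i$ this equation reads $u+b_i=v+c_i$, where $u$ and $v$
depend only on $A(t)$ and the earlier coefficients; take $b_i=v$ and
$c_i=u$. It follows that $A(t)^m\cdot\Exp(mb)=\Exp(mc)$ for $m\in S_0$.
Thus the images of $A(t)$ and $A(t)^m$ in $K_0[[t]]$ are $\Exp(c-b)$ and
$\Exp(m(c-b))$, in agreement with (\ref{exp}).
\end{proof}

\begin{theorem}\label{t3}
The power structure of Theorem \ref{t2} extends to $K_0[\LL^{-1}]$.
\end{theorem}

\begin{proof}
We need one more identity, which in the model (\ref{def}) is again a matter
of linear algebra.

\begin{statement}\label{s1}
Over $S_0$ one has $(A(\LL t))^m=A^m(\LL t)$.
\end{statement}

\begin{proof}
Represent $A(t)$ by $A\subset V$ and $m$ by $M\subset U$. Then $A(\LL t)$
is represented by $B_i=A_i\times\C^i\subset V\oplus\C^n$. The set $(B^M)_k$
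consists of the pairs $(p,q)$ with
$$
p=\sum x\otimes a_x\in(A^M)_k,\qquad
q\in E_p=\bigoplus x\otimes\C^{|a_x|}\subset U\otimes\C^n .
$$
Choose coordinates in $U\otimes\C^n$ and list the coordinate projections
$\pi_1,\ldots,\pi_r$ of this space onto $\C^k$. The linear subspace $E_p$
has dimension $k$, so one of them is bijective on it. Let $P_j$ be the set
of those $p$ for which $\pi_j$ is the first such. It is constructible: the
set where a given $\pi_i$ fails to be bijective is the image of
$\{(p,q)\in(B^M)_k:\ q\ne0,\ \pi_iq=0\}$. The linear map
$(p,q)\mapsto(p,\pi_jq)$ takes the part of $(B^M)_k$ over $P_j$ bijectively
onto $P_j\times\C^k$. Applying (b) and summing over $j$, we get
$[(B^M)_k]=\LL^k[(A^M)_k]$.
\end{proof}

The elementary symmetric functions identify $S^k\C$ with $\C^k$. Hence
property 5 and Statement \ref{s1} give
$$
\zeta_{\LL m}(t)=\zeta_\LL(t)^m=(1+\LL t+\LL^2t^2+\ldots)^m=\zeta_m(\LL t)
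$$
for $m\in S_0$. The outer terms turn sums into products, so they agree for
all $m\in K_0$. Put $\zeta_{m/\LL^s}(t)=\zeta_m(t/\LL^s)$. The right-hand
side is unchanged when $(m,s)$ is replaced by $(\LL m,s+1)$, and any two
pairs giving the same fraction are brought to a common pair by such steps.
So $\zeta$ is well defined on $K_0[\LL^{-1}]$. It still has the form
$\zeta_m(t)=1+mt+\ldots$ and turns sums into products (take a common
denominator). As before, (\ref{exp}) defines a power structure. It extends
the one over $K_0$, because the map $K_0\to K_0[\LL^{-1}]$ commutes with
$\Exp$.
\end{proof}

\begin{remarks}
{\bf 1.} The operation is the one of \cite{GLM}, where the coefficient of
$t^k$ in $A(t)^{[M]}$ is defined as the class of
$$
\coprod_{\sum ik_i=k}
\Big(\big(M^{\sum k_i}\setminus\Delta\big)\times\prod_{i\ge1}A_i^{k_i}\Big)
\Big/\prod_{i\ge1}\mathfrak S_{k_i}
$$
($\Delta$ is the set of tuples with a repeated entry, $\mathfrak S_{k_i}$
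is the symmetric group). Replacing $M$ and the $A_i$ by the affine
representatives chosen above changes this variety by a bijective morphism.
After that, the invariant map $\sum x_j\otimes a_j$ takes it bijectively
onto $(A^M)_k$, and (b) applies.
\newline
{\bf 2.} Labelled configurations, with additive weights, come from
\cite{GLM} and \cite{GLM2}. Writing them as formal sums is customary in
topology (\cite{Mc}). Regular sets are images of $2n$-regular maps in the
sense of Borsuk. That an $n$-term sum is then determined by its value is
classical: it underlies Prony's method and the bound of Boltyanskii,
Ryshkov and Shashkin (see \cite{BLZ}). The spaces $E_p$ are a variant of
the bundle of linear spans attached to a regular map (\cite{CH},
\cite{BLZ}). What we have not met elsewhere is the use of (\ref{def}) to
define the power, and the resulting proofs of properties 1--5 and of
Statement \ref{s1}.
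\newline
{\bf 3.} The formal steps in Theorems \ref{t2} and \ref{t3} follow
\cite{GLM} and \cite{GLM2}. This applies to formula (\ref{exp}), to the
definition of $\zeta_{m/\LL^s}$, and to the deduction of the identity
$\zeta_{\LL m}(t)=\zeta_m(\LL t)$, due to Totaro (\cite[Lemma 4.4]{G}), from
Statement \ref{s1}. That statement is itself found in \cite{GLM} and, over
$S_0$, in \cite{GLM3}. Its proofs there use Serre's theorem on the Zariski
local triviality of vector bundles or descent along a finite quotient.
Neither is needed here.
\end{remarks}

\medskip

{\bf An application.} It is shown in \cite{GLM3} that $S^k\C^d$ is
piecewise isomorphic to $\C^{kd}$, and an explicit piecewise isomorphism is
asked for. One can be read off from the proofs above, with $n=k$. For
$D\in S^k(\C^d\times\C)$ and $x\in\C^d$, let $D_x\in S^{k_x}\C$ be the part
of $D$ lying over $x$, and put
$$
q_{\alpha,i}=\sum_x x^\alpha\,e_i(D_x),\qquad 1\le i\le k,
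$$
where $x^\alpha$ runs through the monomials of degree less than $2k$ and
$e_i$ is the $i$th elementary symmetric function. Once the image
$p\in S^k\C^d$ of $D$ is fixed, these are linear forms in the $k$ free
parameters $e_i(D_x)$, $1\le i\le k_x$; they are the coordinates of the
vector $q\in E_p$ in Statement \ref{s1}. Send $D$ to $p$ together with the
values of the lexicographically first $k$ independent forms. This is a
piecewise isomorphism $S^k\C^{d+1}\to S^k\C^d\times\C^k$, and it remains to
iterate it.

\begin{thebibliography}{99}

\bibitem{BLZ} P.V.M.~Blagojevi\'c, W.~L\"uck, G.M.~Ziegler. On highly
regular embeddings. arXiv:1305.7483.

\bibitem{B} L.~Borisov. The class of the affine line is a zero divisor in
the Grothendieck ring. J. Algebraic Geom. 27 (2018), 203--209.

\bibitem{BM} J.~Bryan, A.~Morrison. Motivic classes of commuting varieties
via power structures. arXiv:1206.5864.

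\bibitem{CH} F.R.~Cohen, D.~Handel. $k$-regular embeddings of the plane.
Proc. Amer. Math. Soc. 72 (1978), 201--204.

\bibitem{G} L.~G\"ottsche. On the motive of the Hilbert scheme of points on
a surface. Math. Res. Lett. 8 (2001), 613--627.

\bibitem{GLM} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. An
exponential function on the set of varieties. arXiv preprint, June 2002.
Published as: A power structure over the Grothendieck ring of varieties.
Math. Res. Lett. 11 (2004), 49--57.

\bibitem{GLM2} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. Power
structure over the Grothendieck ring of varieties and generating series of
Hilbert schemes of points. Michigan Math. J. 54 (2006), 353--359;
arXiv:math/0407204.

\bibitem{GLM3} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez. On
piecewise isomorphism of some varieties. arXiv:1103.1562.

\bibitem{GLM4} S.M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez.
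Grothendieck ring of pairs of quasi-projective varieties. arXiv:2308.10986.

\bibitem{K} M.~Kapranov. The elliptic curve in the S-duality theory and
Eisenstein series for Kac--Moody groups. arXiv:math/0001005.

\bibitem{Mc} M.C.~McCord. Classifying spaces and infinite symmetric
products. Trans. Amer. Math. Soc. 146 (1969), 273--298.

\end{thebibliography}
\end{document}
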